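\documentclass[onecolumn,showpacs,pre]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{Long-Range Degree Correlations in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neighboring nodes of a spatial network tend to have similar degrees. For the Random Geometric Graph this correlation is known exactly, and Antonioni and Tomassini hypothesized that it disappears at large graph distance. We prove this in every dimension $d\ge2$ and for every average degree above the percolation threshold, by finding the asymptotic number of pairs of nodes with given degrees at graph distance exactly $\ell$. The two degrees become independent, each with the degree distribution of the giant component.
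\end{abstract}

\pacs{02.10.Ox, 89.75.-k}

\maketitle

Degree correlations are among the standard descriptors of a complex network~\cite{newman-02}. They are usually measured across edges, but they can be defined at any graph distance~\cite{fujiki}, and in locally tree-like networks they can be computed with generating functions~\cite{mizutaka}. Networks embedded in space~\cite{SpatNets} have loops of all lengths, and this method does not apply to them. Even for their basic model, the Random Geometric Graph (RGG)~\cite{Penrose,dall02}, the analytical results on degree correlations that we know of concern adjacent nodes only. In this work we determine the joint distribution of the degrees of two distant nodes of a RGG.

We take the connection radius as the unit of length and let the number of nodes $N$ tend to infinity at fixed density $\rho$. Seen from a typical node, the RGG is then built as follows~\cite{Penrose,patularu}:
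\begin{itemize}
\item the nodes are the origin $0$ and the points of a Poisson process $\eta$ of density $\rho$ in $\mathbb{R}^d$;
\item two nodes are adjacent when their Euclidean distance is at most $1$.
\end{itemize}
We write $k_u$ for the degree of $u$, $D(u,v)$ for the graph distance, $B(z,r)$ for the closed Euclidean ball, and $V$ for the volume of $B(0,1)$. The average degree is $\overline k=\rho V$.

Throughout, $d\ge2$ and $\overline k$ is strictly above the percolation threshold, whose numerical value in the plane is about $4.5$~\cite{dall02}. There is then a unique infinite component. Let $\theta_k$ be the probability that the origin belongs to it and has degree $k$, and let $\theta=\sum_k\theta_k$. Adding and deleting points in a bounded region shows that $\theta_k>0$ for all $k\ge1$. In the infinite component $D(u,v)$ grows like $\mu|u-v|$, for a constant $\mu=\mu(d,\overline k)$~\cite{yao}.

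Antonioni and Tomassini~\cite{AT} found by a mean-field argument that the nearest neighbor average degree $k_{nn}(k)$ is linear in $k$, and that its slope and the assortativity coefficient both equal the clustering coefficient $A_d$ (see also~\cite{barnett}). Kaufmann et al.~\cite{kaufmann} obtained the conditional degree distribution of a neighbor. P\u{a}tularu and van der Hoorn~\cite{patularu} proved that the assortativity coefficient tends to $A_d$ and that $k_{nn}(k)$ tends to $1+A_d(k-1)+(1-A_d)\overline k$, and Papamichalis and Ruane~\cite{papa} treated inhomogeneous models. Beyond nearest neighbors, Ref.~\cite{AT} reports a simulation at distance $2$ and closes with the hypothesis that the correlations tend to vanish at larger distances.

The correlations at distance $\ell$ are described by
\begin{equation}
n_\ell(k,k')=\EE\Big[\one_{\{k_0=k\}}\,\#\{y:\ D(0,y)=\ell,\ k_y=k'\}\Big],\qquad n_\ell=\sum_{k,k'}n_\ell(k,k').
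\label{def}
\end{equation}
This is the limit, as $N\to\infty$, of the number per node of ordered pairs at distance $\ell$ with degrees $k,k'$. It is symmetric in $k$ and $k'$. The joint degree distribution at distance $\ell$ is $P_\ell(k,k')=n_\ell(k,k')/n_\ell$. We call $r_d^{(\ell)}$ its Pearson coefficient, and $k^\ell_{nn}(k)$ the conditional mean of $k'$ given $k$. Our main result is that, for all $k$ and $k'$,
\begin{equation}
\lim_{\ell\to\infty}\frac{n_\ell(k,k')}{\ell^{d-1}}=\frac{d\,\overline k}{\mu^d}\,\theta_k\theta_{k'},
\label{main}
\end{equation}
and that this limit may be summed against any polynomial in $k,k'$. In particular $n_\ell\sim d\,\overline k\,\theta^2\mu^{-d}\ell^{d-1}$ and, for $k,k'\ge1$,
\begin{equation}
P_\ell(k,k')\to\frac{\theta_k}{\theta}\,\frac{\theta_{k'}}{\theta},\qquad
k^\ell_{nn}(k)\to\sum_j j\,\frac{\theta_j}{\theta},\qquad r_d^{(\ell)}\to0 .
\label{cons}
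\end{equation}
This proves the hypothesis in the whole supercritical phase.

Distant nodes have disjoint neighborhoods, but this does not imply~(\ref{cons}), because the condition $D(0,y)=\ell$ ties the two neighborhoods together. A change near the origin shifts the distances to far nodes, so a correlation could survive if the shells $\{y:D(0,y)=\ell\}$ oscillated with $\ell$. The known shape theorems~\cite{yao,lima} do not exclude this, since their error terms span at least $\sqrt\ell$ shells. In lattice first-passage percolation, Damron, Hanson and Lam~\cite{damron} obtained the order of magnitude of the boundary of the ball at most times. Here we need an exact limit along all $\ell$.

The proof has two parts. We first establish~(\ref{main}) on average over a bounded number of consecutive shells, Eq.~(\ref{window}). We then exclude oscillations by a one-sided comparison of successive shells, Eq.~(\ref{ratio}). The letters $C,c$ denote positive constants that may change from line to line, and $\varepsilon(r)$ denotes any function that decays faster than every power of $r$. Unless otherwise stated they depend only on $d$ and $\overline k$. We use Mecke's formula for sums over Poisson points~\cite[Ch.~4]{last} freely.

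We rely on three known estimates. Let $T(x)$ be the graph distance between the nodes of the infinite component of $\eta$ that are nearest to $0$ and to $x$. Theorems 1.2 and 1.3 of de Lima and Valesin~\cite{lima}, with unit passage times, give
\begin{equation}
\PP\big(\big|T(x)-\mu|x|\big|>|x|^{3/5}\big)\le Ce^{-c|x|^{1/10}} .
\label{input}
\end{equation}
Next, a ball of radius $s$ misses the infinite component with probability at most $Ce^{-cs}$~\cite{pisztora}. Finally, the component of the origin is finite and leaves $B(0,s)$ with probability at most $Ce^{-cs}$. The last two estimates are both recalled in~\cite[Sec.~2]{lima}.

We shall also need $\mu>1$. The expected number of self-avoiding $n$-step paths from a node along which the first coordinate increases by at least $(1-1/\lambda)n$ is at most $\big(e\rho\int_{B(0,1)}e^{\lambda(y_1-1)}dy\big)^n$. For large $\lambda$ this is exponentially small in $n$, which gives $\mu>1$.

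We begin the first part by describing the regions where the graph is regular. Given a ball $B(z,r)$, call one of its nodes \emph{large} if its component leaves $B(z,2r)$. The ball is \emph{good} if:
\begin{itemize}
\item each of its nodes has degree at most $r$, and is large or lies in a component of at most $r^{2/3}/\mu$ nodes;
\item $\big|D(u,v)-\mu|u-v|\big|\le r^{2/3}$ for all its large nodes $u,v$;
\item every point of $B(z,r/2)$ is within $r^{2/3}$ of one of its large nodes.
\end{itemize}
Otherwise it is \emph{bad}. This depends only on the nodes in $B(z,\kappa r)$, where $\kappa=2\mu+2$.

For the process $\eta$, a ball is bad with probability $\varepsilon(r)$. Indeed, up to such a probability, unit balls centered in $B(z,2r)$ hold at most $r^{1/10}$ nodes, and no two nodes of $B(z,2r)$ are closer than $\exp(-r^{1/100})$. We may also assume that the finite components meeting $B(z,r)$, and the balls centered there that miss the infinite component, have radius at most $r^{1/(10d)}$. This gives the first and third conditions and puts all large nodes in the infinite component. Each large node is then the nearest node to some point of a grid of mesh $c\exp(-r^{1/100})$. The second condition follows from a union bound in~(\ref{input}) over the pairs of grid points of $B(z,2r)$ at distance at least $\sqrt r$. Closer pairs are handled by the triangle inequality through a third grid point.

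The node at the origin matters only if $|z|\le\kappa r$. By Mecke's formula, the probability of a bad ball integrated over these $z$ is still $\varepsilon(r)$. Let $N(z)$ be one plus the number of nodes in $B(z,1)$. If each event $G_z$ is independent of $\eta\cap B(z,\kappa r)$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}
\int\EE\big[N(z);\ B(z,r)\text{ bad},\ G_z\big]\,dz\le\varepsilon(r)\Big(1+\int\PP(G_z)\,dz\Big).
\label{bad}
\end{equation}

Let $\cR(z)$ be the least power of two $r\ge4$ such that all the balls $B(z,2^jr)$, $j\ge0$, are good. Almost surely it is finite for almost every $z$. A node that is large for one of these balls is large for the next, so it lies in the infinite component. For any real $s\ge\cR(z)$, every point of $B(z,s)$ is within $3s^{2/3}$ of the infinite component, and
\begin{equation}
\big|D(u,v)-\mu|u-v|\big|\le2s^{2/3}\qquad\text{for all connected nodes }u,v\in B(z,s).
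\label{metric}
\end{equation}

We now show that the fluctuation $h(u)=D(0,u)-\mu|u|$ varies slowly near $z$, however far $z$ is from the origin:
\begin{equation}
|h(u)-h(v)|\le Cr^{4/5}\qquad\text{if } r\ge\cR(z)\text{ and }u,v\in B(z,r)\text{ are connected to }0 .
\label{flat}
\end{equation}
The proof uses the straightness argument of C.~M.~Newman~\cite{cnewman,howard}. We may assume that $r$ is large, since for bounded $r$ the claim follows from~(\ref{metric}). Put $\xi=\lceil r^{6/5}\rceil$. If $D(0,v)\le\xi$, then~(\ref{metric}) with $s=2\xi$ bounds $|h(u)|$ and $|h(v)|$ by $Cr^{4/5}$.

Otherwise, on a shortest path from $v$ to $0$, let $x_j$ be the node at graph distance $\min\{2^j\xi,D(0,v)\}$ from $v$. Suppose $x_j\ne0$, put $p=x_j-v$ and $p'=x_{j+1}-v$, and let hats denote unit vectors. Graph distances add along the path, so~(\ref{metric}) gives $|p|\ge c\,2^j\xi$ and
\[
\tfrac12|p|\,|\hat p-\hat p'|^2\le|p|+|p'-p|-|p'|\le C(2^j\xi)^{2/3}.
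\]
Summing $|\hat p-\hat p'|$ over $j$, we find that the direction of $v-x_0$ is within $C\xi^{-1/6}$ of $\hat v$. Hence
\begin{align*}
D(0,u)-D(0,v)&\le D(x_0,u)-D(x_0,v)\le\mu\big(|u-x_0|-|v-x_0|\big)+C\xi^{2/3}\\
&\le\mu\,(u-v)\cdot\hat v+C\big(r\xi^{-1/6}+r^2/\xi+\xi^{2/3}\big)\le\mu\big(|u|-|v|\big)+Cr^{4/5}.
\end{align*}
Exchanging $u$ and $v$ completes the proof of~(\ref{flat}).

This estimate bounds the size of a single shell. Let $W_r=W_r(\ell)$ be the set of points $z$ such that $B(z,r)$ contains a node $u$ with $|D(0,u)-\ell|\le r$, and let $\Phi(r)$ be its expected volume. Clearly $W_r\subset B(0,\ell+2r)$. Consider two points of $W_r\cap\{\cR\le r\}$ on the same half-line from the origin, at distance $s\ge r$ from each other. By~(\ref{flat}) we have $\mu(s-2r)-2r\le Cs^{4/5}$, so $s\le Cr$. Thus
\begin{equation}
W_r\cap\{\cR\le r\}\ \text{ meets each half-line from the origin in a set of diameter at most } Cr,
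\label{ray}
\end{equation}
and its volume is at most $Cr(\ell+r)^{d-1}$.

Suppose next that $r\ge4$, $z\in W_{4r}$ and $\cR(z)=2s>r$, so that $B(z,s)$ is bad. Define
\[
\tau_b(z)=\min\{D(0,u):\ u\text{ is a node of }B(z,b)\},
\]
with $\min\emptyset=\infty$. This variable does not depend on $\eta\cap B(z,b-1)$, because a path can be stopped at its first node in $B(z,b)$. By~(\ref{metric}), we have $|\tau_{(\kappa+8)s}(z)-\ell|\le C_1s$ for a constant $C_1\ge\kappa+8$. This event implies $z\in W_{C_1s}$ and can serve as $G_z$ in~(\ref{bad}). Summing over the powers of two $s$, we get
\begin{equation}
\EE\int_{W_{4r}}N(z)\one_{\{\cR(z)>r\}}\,dz\le\sum_{s>r/2}\varepsilon(s)\big(1+\Phi(C_1s)\big).
\label{rec}
\end{equation}
The quantity $\Phi^*=\sup_{r\ge r_1}\Phi(r)/[r(\ell+r)^{d-1}]$ is finite. If the constant $r_1$ is large enough, (\ref{ray}) and~(\ref{rec}) give $\Phi^*\le C+\Phi^*/2$. Therefore, for all $\ell\ge1$ and $r\ge4$,
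\begin{equation}
\Phi(r)\le Cr(\ell+r)^{d-1},\qquad \EE\int_{W_{4r}}N(z)\one_{\{\cR(z)>r\}}\,dz\le\varepsilon(r)\,\ell^{d-1}.
\label{apriori}
\end{equation}
If $D(0,y)=\ell$, then $B(y,1)\subset W_1$. If moreover $k_y$ exceeds a power of two $r\ge4$, then $\cR>r$ on $B(y,1)$. Since $N(z)\le C$ where $\cR(z)=4$, we conclude that
\begin{equation}
n_\ell\le C\ell^{d-1},\qquad\sum_k\sum_{k'>r}n_\ell(k,k')\le\varepsilon(r)\,\ell^{d-1}.
\label{tails}
\end{equation}
By symmetry the same tail bound holds for $k$. This justifies the summation of~(\ref{main}) against polynomials, so~(\ref{cons}) follows from~(\ref{main}).

We can now average over a window $\Lambda=[\ell,\ell+w)$, where $w$ is a large power of two and $\ell\ge w^2$. Let $r$ be the power of two in $[w^{4/5},2w^{4/5})$ and put $\tau=\tau_{4r}$. Among the nodes of degree $k'$ in $B(z,1)$, let $X(z)$ count those with $D(0,\cdot)\in\Lambda$, and let $Y(z)$ count those whose component leaves $B(z,2r)$. Then
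\[
\sum_{j\in\Lambda}n_j(k,k')=V^{-1}\,\EE\Big[\one_{\{k_0=k\}}\int X(z)\,dz\Big].
\]

We replace $X(z)$ by $Y(z)\one_{\{\tau(z)\in\Lambda\}}$. Both vanish outside $\bigcup_{j\in\Lambda}W_{4r}(j)$, so by~(\ref{apriori}) the points with $\cR(z)>r$ cause an error of at most $w\,\varepsilon(r)\ell^{d-1}$. Suppose that $\cR(z)\le r$ and that one of the two quantities is nonzero. The component of the origin then meets $B(z,4r)$ and has more than $\ell$ nodes, so it is infinite. Its nodes in $B(z,1)$ are exactly those whose component leaves $B(z,2r)$, and they satisfy $0\le D(0,y)-\tau(z)\le Cr$. The two quantities thus agree unless $\tau(z)$ is within $Cr$ of an end of $\Lambda$. As $N(z)$ is independent of $\tau(z)$, the first bound in~(\ref{apriori}) shows that this causes an error $O(r\ell^{d-1})$.

The event $\tau(z)\in\Lambda$ requires $|z|>4r$. For such $z$ the variable $Y(z)$ is independent of the pair $(k_0,\tau(z))$, and by Mecke's formula its mean is $\rho V\theta_{k'}+O(\varepsilon(r))$. Since $\{\tau\in\Lambda\}\subset W_w$, it follows that
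\begin{equation}
\sum_{j\in\Lambda}n_j(k,k')=\rho\,\theta_{k'}\,\EE\big[\one_{\{k_0=k\}}\operatorname{vol}\{\tau\in\Lambda\}\big]+O(w^{4/5}\ell^{d-1}).
\label{factor}
\end{equation}

It remains to compute this volume. A shortest path has at most two nodes in any set of diameter $1$, so a component that contains a shortest path of $\ell$ steps has diameter at least $c\,\ell^{1/d}$. Finite components of the origin therefore contribute $o(1)$, and we assume that its component is infinite.

On the half-line of direction $e$, let $z_e$ be the first point that has two nearest nodes $u,u'$ in the infinite component with $D(0,u)\le\ell<D(0,u')$. It exists because the nearest node satisfies the first inequality at the origin and the second one far away. Let $s_e$ be the larger of $w$ and the minimum of $\cR$ on the segment $[z_e,z_e+e]$. Then $u$ and $u'$ are within $3s_e^{2/3}$ of $z_e$, and~(\ref{metric}) gives $|D(0,u)-\ell|\le Cs_e^{2/3}$. In particular the segment lies in $W_{s_e/2}$. If $s_e\le\ell$, then~(\ref{metric}) also gives $|z_e|=\ell/\mu+O(\ell^{2/3})$.

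If $s_e=s>w$, the whole segment lies in $W_{s/2}\cap\{\cR>s/2\}$. In polar coordinates the segment has weight at least $c\,\ell^{d-1}$ if $s\le\ell$, and at least $1/d$ in any case. In both cases~(\ref{apriori}) bounds the expected solid angle of these directions by $\varepsilon(s)$. Hence the directions with $s_e>w$ have expected solid angle $\varepsilon(w)$. By~(\ref{ray}) and~(\ref{apriori}), they contribute $\varepsilon(w)\ell^{d-1}$ to the expected volume.

If $s_e=w$, then~(\ref{flat}) shows that on the half-line
\[
\tau(z)=\ell+\mu\big(|z|-|z_e|\big)+O\big((w+|z-z_e|)^{4/5}\big)
\]
wherever $\tau(z)$ is finite. It is finite for $|z-z_e|\le2w$, because $3(3w)^{2/3}\le4r$. The half-line thus meets $\{\tau\in\Lambda\}$ in a set of length $w/\mu+O(w^{4/5})$, located within $O(w)$ of $z_e$. We integrate over the total solid angle $dV$ and insert the result in~(\ref{factor}):
\begin{equation}
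\frac1w\sum_{j=\ell}^{\ell+w-1}n_j(k,k')=\Big(\frac{d\,\overline k}{\mu^d}\,\theta_k\theta_{k'}+O(w^{-1/5})\Big)\ell^{d-1}.
\label{window}
\end{equation}

We turn to the second part, the comparison of successive shells. From now on the nodes are the points of $\eta\cup\{0,x\}$ for a fixed $x$, and
\[
\cE_\ell=\{D(0,x)=\ell,\ k_0=k,\ k_x=k'\}.
\]
Mecke's formula gives $n_\ell(k,k')=\rho\int_{|x|\le\ell}\PP(\cE_\ell)\,dx$. We shall prove that for every $\delta>0$ there is $c=c(\delta)>0$ such that
\begin{equation}
\PP(\cE_{\ell+1})\le(1+\delta)\,\PP(\cE_\ell)+e^{-c\ell}
\label{ratio}
\end{equation}
for all large $\ell$. Here and below, all bounds are uniform in $x,k,k'$.

The idea of deriving a ratio limit from the exchange of two local patterns of different lengths is due to Kesten~\cite{kesten} for self-avoiding walks; see also Madras~\cite{madras}. Local modifications along geodesics go back to van den Berg and Kesten~\cite{berg}, and Jacquet~\cite{jacquet} proved a pattern theorem for lattice geodesics. The additional difficulty here is that a shortest path may cease to be shortest when it is lengthened, because of competing paths of any size.

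Fix $0<\zeta\le1/100$ such that $t=\rho V\zeta^d\le1$. A site $y\in3\mathbb{Z}^d$ at distance more than $2$ from $0$ and $x$ is a \emph{switch} if $B(y,1.4)$ contains two nodes $y^\pm$ with
\[
0.85\le|y^\pm-y|\le0.95,\qquad|y^++y^--2y|\le0.05,
\]
and its remaining, \emph{inner}, nodes are in one of two states:
\begin{itemize}
\item \emph{fast}: there is exactly one inner node, and it is within $\zeta$ of $y$;
\item \emph{slow}: there are exactly two, one within $\zeta$ of each of the points $y+(y^\pm-y)/3$.
\end{itemize}
The inner nodes have degree $2$, and they join $y^-$ to $y^+$ by two edges in the fast state and three in the slow state. Let $\mathcal F$ be the information consisting of the set of switches and the positions of all non-inner nodes. It determines $k_0$ and $k_x$. Given $\mathcal F$, the states are independent, and slow is $t$ times as likely as fast. We regard a path between non-inner nodes as the same path when states change.

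To single out one shortest path from a node to a target, we always step to the neighbor that is nearest to $3\mathbb{Z}^d$ among those one step closer to the target. We call this path \emph{canonical}. In either state, an inner node is nearer to $3\mathbb{Z}^d$ than any other neighbor of $y^\pm$, so the preference between two paths of equal length does not depend on the states. Subpaths of a canonical path are canonical. A canonical path stays canonical when a switch on it is made fast, or when a switch off it is made slow. Let $\gamma=(\gamma_0,\gamma_1,\dots)$ be the canonical path from $0$ to $x$.

We first show that slow switches are spread along $\gamma$. For every $\delta\in(0,1]$ there is $a=a(\delta)>0$ such that, for large $\ell$,
\begin{equation}
\PP\left(\begin{array}{c}D(0,x)=\ell,\text{ and some union of at most $a\ell$ subpaths of $\gamma$}\\
\text{has at least $\delta\ell$ edges and at most $a\ell$ slow switches}\end{array}\right)\le e^{-a\ell}.
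\label{pattern}
\end{equation}
To prove this we insert slow switches into such a union in many ways, and show that the insertions can be undone in few ways.

Take a large $r$ and a cubic grid of mesh $r/(5\sqrt d)$. Say that a node \emph{visits} the nearest grid point, which is within $r/10$ of it. A grid point is visited by at most $Cr^d$ nodes of $\gamma$, so the union in~(\ref{pattern}) visits at least $2q_0$ grid points, where $q_0=\lfloor c\,\delta\ell/r^d\rfloor$. Any $q_0$ grid points visited by $\gamma$, in order of first visit, satisfy $\sum_i|z_i-z_{i-1}|\le2\ell$ with $z_0=0$. There are at most $(C\ell/q_0)^{dq_0}$ such sequences. For each of them, a fixed fraction of the balls $B(z_i,\kappa r)$ can be chosen disjoint and avoiding $0$ and $x$. So all the $B(z_i,r)$ are bad with probability at most $\varepsilon(r)^{cq_0}$.

We fix $r=r(\delta)$ so large that the product of these two bounds is at most $e^{-q_0}$. Until the end of the proof of~(\ref{pattern}), constants may depend on $r$. Outside an event of probability $e^{-q_0}$, the union visits at least $c\ell$ grid points $z$ such that the balls $B(z,r)$ are good and the balls $B(z,2r)$ are disjoint and avoid $0$ and $x$.

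Let $z$ be one of them, visited by a node $\gamma_i$ of the union, and put $n=\lfloor r/10\rfloor$. Among the nodes of $\gamma$ in $B(z,r)$, let $\Gamma^-$ contain those of index at most $i$, and $\Gamma^+$ those of index at least $i+n$. Choose $u\in\Gamma^-$ and $v\in\Gamma^+$ that minimize $\Delta=|u-v|$. Since the ball is good,
\[
n-r^{2/3}\le D(u,v)-r^{2/3}\le\mu\Delta\le\mu|\gamma_i-\gamma_{i+n}|\le n+r^{2/3}.
\]
In particular the stretch of $\gamma$ from $u$ to $v$ lies in $B(z,r/2)$. We delete the interior nodes of this stretch, and all nodes of $B(z,r)$ that are not on $\gamma$.

We then build a \emph{road} from $u$ to $v$. Let $e=(v-u)/\Delta$, let $y\in3\mathbb{Z}^d$ be nearest to $(u+v)/2$, and take constants $\max\{3/4,1/\mu\}<s_0<s_1<1$. Place nodes at
\[
u+0.9e,\quad y-0.9e,\quad y-0.3e,\quad y+0.3e,\quad y+0.9e,\quad v-0.9e ,
\]
and fill the first and the last gap with equally spaced nodes, with spacing in $[s_0,s_1]$. Finally, displace each new node uniformly within a ball of radius $\min\{\zeta,1-s_1\}/3$.

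For large $r$, the road is a path without chords that joins $u$ to $v$ in at most $\Delta/s_0+O(1)<n$ steps, so it is a shortcut. By the minimality of $\Delta$, a point of the segment $uv$ is at least as far from $\Gamma^-$ as from $u$, and at least as far from $\Gamma^+$ as from $v$. The two filled gaps make angles $O(1/r)$ with this segment. Hence $y$ is a slow switch, and only the first and last new nodes have old neighbors. An old neighbor $p$ of the first new node satisfies $|p-v|\ge\Delta$ and $|p-u-0.9e|\le1.01$. This gives
\[
(1-0.9/\Delta)\,|p-u|^2\le1.01^2-0.9^2,
\]
so $|p-u|<1/2$. These neighbors are therefore adjacent to each other, and the same holds at the other end. Consequently, a shortest path between old nodes that touches the road must cross all of it.

We perform this operation at a set $Z$ of $q=\lfloor\beta\ell\rfloor$ of the selected grid points, where $\beta$ is small. There are at least $(c/\beta)^q$ admissible sets $Z$. Between roads, the new canonical path is an old path joining two nodes of $\gamma$. These nodes cannot lie on opposite sides of a deleted stretch, since following $\gamma$ and the roads would be shorter. The new canonical path thus crosses all the roads in order and coincides with $\gamma$ between them.

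On the new path, the surviving part of the union and the roads form a union of at most $a\ell$ subpaths with at most $a\ell+Cq$ slow switches. If $a$ is small enough in terms of $\beta$, then $a\ell\le q$ and a path of at most $\ell$ steps has at most $2^q$ unions of at most $a\ell$ subpaths. To recover $Z$ it suffices to choose the union, the new switches among its slow switches, and a grid point within distance $r$ of each of them. The new configuration therefore confines $Z$ to a list of at most $C^q$ sets.

For fixed $Z$, the law of the new configuration, restricted to the event that $Z$ is admissible, is at most $C^q\,\PP$. This follows from two forms of Mecke's formula, applied in each modified ball $U$ to functions $f\ge0$:
\[
\EE\sum_{S\subset\eta\cap U}f(\eta\setminus S)=e^{\rho\operatorname{vol}U}\,\EE f(\eta),\qquad
\rho^j\,\EE\int_{U^j}f(\eta\cup\{p_1,\dots,p_j\})\,dp\le\EE\big[f(\eta)\,\#(\eta\cap U)^j\big].
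\]
Indeed, the number of nodes added to $U$, their joint density, and the final number of nodes in $U$ are all bounded. Summing over $Z$, the probability in~(\ref{pattern}) is at most $e^{-q_0}+(C\beta)^q$, where $C$ does not depend on $\beta$ or $a$. Choosing first $\beta$ and then $a$ small proves~(\ref{pattern}).

We can now reduce~(\ref{ratio}) to an estimate at a single distance. Let $J$ be the number of slow switches on $\gamma$. Call a fast switch on $\gamma$ \emph{reversible} if $\gamma$ stays canonical when this switch alone is made slow, and let $I$ be the number of reversible switches. Flipping one switch matches the slow switches of configurations in $\cE_{\ell+1}$ bijectively with the reversible switches of configurations in $\cE_\ell$. With $a_1=a(1)$, this gives
\begin{equation}
\PP(\cE_{\ell+1},\ J>a_1\ell)=\EE\Big[\frac{tI}{J+1};\ \cE_\ell,\ J+1>a_1\ell\Big].
\label{flip}
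\end{equation}
The integrand is at most $1/a_1$, and it is at most $1+\delta/a_1$ unless $tI-J>\delta\ell$. By~(\ref{pattern}), the restriction on the left removes an exponentially small probability. It is therefore enough to prove, for every $\delta\in(0,1)$, that
\begin{equation}
\PP(\cE_\ell,\ tI-J>\delta\ell)\le\delta\,\PP(\cE_\ell)+e^{-c(\delta)\ell}.
\label{key}
\end{equation}

Put $a=a(\delta/6)$ and $\QQ=\PP(\,\cdot\mid\cE_\ell)$. We assume
\begin{equation}
\PP(\cE_\ell)\ge e^{-a\ell/2},\qquad\QQ(tI-J>\delta\ell)>\delta,
\label{assume}
\end{equation}
since otherwise~(\ref{key}) holds, and we show that $\PP(\cE_\ell)$ is then exponentially small. The plan is to find many pieces of $\gamma$ that can be lengthened in so many ways that there are not enough shortest paths in $\mathbb{R}^d$ to accommodate them.

Number the switches on $\gamma$ in order; there are at most $\ell/2$ of them. For an interval $K$ of indices, let $\sigma(K)$ be the number of slow switches in $K$. Any competing path splits into edges of $\gamma$ and detours that meet $\gamma$ only at their ends. So $\gamma$ is canonical if and only if each such detour loses against the subpath that it bypasses. Condition on $\mathcal F$, on $\gamma$ and on the states of the switches off $\gamma$. The requirement that $\gamma$ be canonical then takes the form
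\begin{equation}
\sigma(K)\le c_K\quad\text{for every interval }K,
\label{constr}
\end{equation}
with fixed $c_K\in\mathbb{Z}\cup\{\infty\}$. The event $\cE_\ell$ also fixes the total number of slow switches. Hence, under $\QQ$, the states on $\gamma$ are conditionally \emph{uniform} among the solutions of~(\ref{constr}) with this total. Call $K$ \emph{tight} if $\sigma(K)=c_K$. A fast switch is reversible exactly when no tight interval contains it.

We next select a scale at which tight intervals are rare. Let $H=\lceil80/\delta\rceil$ and
\begin{equation}
L_j=(j!)^3,\qquad g_j=HL_{j-1},\qquad m_j=\lceil\alpha\ln L_j\rceil,
\label{scales}
\end{equation}
where $\alpha=\alpha(\delta)$ will be fixed at the end. Since $m_j$ is of order $j\ln j$, we have $m_j^2g_j/L_j\to0$ and $\sum_j1/m_j=\infty$. Call the switch $i$ \emph{$j$-marked} if one of the three numbers
\[
\min_K\#K,\qquad\min_K\,(\max K-i),\qquad\min_K\,(i-\min K)
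\]
lies in $(g_j,g_{j+1}]$, where $K$ ranges over the tight intervals that contain $i$. If $M_j$ is the number of $j$-marked switches, then $\sum_jM_j\le3\ell$. So for any $\beta'>0$ and $j_0$ there is $j_1$, independent of $\ell,x,k,k'$, such that some $j\in[j_0,j_1]$ satisfies
\begin{equation}
m_j\,\EE_\QQ M_j\le\beta'\ell .
\label{rare}
\end{equation}
We shall take $\beta'$ small and $j_0$ large, depending only on $\delta$. We fix such a $j$, drop it from the notation, and take $\ell$ large.

Divide the switches on $\gamma$ into consecutive \emph{blocks} of $L$ switches, with a remainder of fewer than $L$. Cut $\gamma$ at the exit of the last switch of each block, so that each block has its own \emph{piece} of $\gamma$, and one more piece ends at $x$. Call a fast switch \emph{free} if it lies in no tight interval of at most $g$ switches. For a block $\sA$, let $I_\sA$, $F_\sA$ and $J_\sA$ be its numbers of reversible, free and slow switches. Then $I_\sA\le F_\sA$. The block is \emph{useful} if
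\[
tI_\sA-J_\sA\ge\delta L\qquad\text{and}\qquad J_\sA\ge aL .
\]
When $tI-J>\delta\ell$, at least $\delta\ell/(3L)$ blocks satisfy the first inequality. Outside the event in~(\ref{pattern}), taken with $\delta/6$, fewer than $\delta\ell/(12L)$ blocks violate the second, because each piece has at least $2L$ edges and $L\ge1/a$. By~(\ref{assume}), there are thus at least $\delta\ell/(4L)$ useful blocks with $\QQ$-probability at least $\delta/2$.

A \emph{frame} is a triple of blocks $(\sS,\sA,\sB)$, in increasing or decreasing order, no two of them adjacent, and contained in $H$ consecutive blocks. It is \emph{ready} if the three blocks are useful and
\begin{equation}
J_\sA F_\sB\le F_\sA J_\sB .
\label{ready}
\end{equation}
On the event just found, keep every second useful block and group those kept in consecutive fours. This gives at least $\delta\ell/(40L)$ groups, of which at most $\delta\ell/(80L)$ span more than $H$ blocks. In each remaining group, either the first three blocks, or the last three in reverse order, form a ready frame. The expected number of ready frames is therefore at least $\delta^2\ell/(160L)$.

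Starting from a configuration in which a given frame is ready, we attempt $m$ successive exchanges. Each exchange picks uniformly a free switch $i\in\sA$ and a slow switch $i'\in\sB$, makes $i$ slow and makes $i'$ fast. The process fails, and is stopped, if the result violates~(\ref{constr}). An exchange alters $J_\sA$ and $J_\sB$ by one, and $F_\sA$ and $F_\sB$ by at most $2g$.

Let $\nu_n$ be the distribution after $n$ successful exchanges, when the initial distribution $\nu_0$ is $\QQ$ restricted to the event that the frame is ready. We claim that
\begin{equation}
\nu_n\le2\,\QQ\qquad(0\le n\le m).
\label{dom}
\end{equation}
We work with the conditional uniform distribution above. Each exchange out of a state $\sigma$ has probability $1/(F_\sA J_\sB)(\sigma)$. In the resulting state $\sigma'$ the switch $i'$ is free, because an interval of at most $g$ switches that contains it misses $\sA$ and has just lost a slow switch. Hence $\sigma'$ has at most $(J_\sA F_\sB)(\sigma')$ predecessors. Initially~(\ref{ready}) holds and $F_\sA J_\sB\ge\delta aL^2$, and both products change by $O(mgL)$ during the process. For every predecessor $\sigma$ that can occur, we thus have
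\[
\frac{(J_\sA F_\sB)(\sigma')}{(F_\sA J_\sB)(\sigma)}\le1+C(\delta)\,\frac{mg}{L}.
\]
The largest mass of a state grows by at most this factor at each step. Since $m^2g/L$ is small for large $j_0$, this proves~(\ref{dom}).

We now bound the probability of failure. By symmetry, suppose that $\sS$ comes first. An exchange fails only if some tight interval $K$ contains $i$ but not $i'$. There are two cases.
\begin{itemize}
\item If $K$ does not contain $\sS$, it has at most $HL=g_{j+1}$ switches. Since $i$ is free, $i$ is marked.
\item If $K$ contains $\sS$, consider any of the at least $\delta L$ switches $s\in\sS$ that were reversible initially. An interval that contains $s$ and ends before $\sA$ has not changed, so it is not tight. Hence every tight interval $K'$ containing $s$ has $\max K'-s>L>g$, while $\max K-s\le HL$. All these switches $s$ are therefore marked.
\end{itemize}
We have $F_\sA\ge\delta L/2$ throughout the process. The probability that the next exchange fails is thus at most $2/(\delta L)$ times the current number of marked switches in $\sS\cup\sA$.

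We sum this bound over the $m$ steps and over all frames, noting that each block belongs to at most $6H^2$ frames. By~(\ref{dom}) and~(\ref{rare}), the expected sum of the failure probabilities of the ready frames is at most
\[
C(\delta)\,\frac{m\,\EE_\QQ M}{L}\le C(\delta)\,\frac{\beta'\ell}{L}.
\]
For small $\beta'$, the expected number of ready frames whose process succeeds with probability at least $1/2$ is therefore at least $\delta^2\ell/(320L)$.

Call the middle block $\sA$ of such a frame \emph{loose}. A block is the middle of at most $2H^2$ frames, and there are at most $\ell/L$ blocks. With $c_0=\delta^2/(1280H^2)$, it follows that
\begin{equation}
\QQ\big(\text{there are at least }c_0\ell/L\text{ loose blocks}\big)\ge c_0 .
\label{many}
\end{equation}

For a loose block $\sA$, let $\mathcal N_\sA$ be the number of sets of $m$ fast switches of $\sA$ that can be made slow together while the piece of $\sA$ stays canonical. Every successful run of the process yields such a set. Indeed, at the end of the run $\gamma$ is canonical, hence so is the piece, and restoring $\sB$ only slows switches off the piece. A given sequence of switches of $\sA$ is picked with probability at most $(F_\sA-2gm)^{-m}$, so $\mathcal N_\sA\ge(F_\sA-2gm)^m/(2\,m!)$. Since $tF_\sA\ge J_\sA+\delta L$ and $J_\sA\le L$, we obtain for large $j_0$
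\begin{equation}
t^m\,\mathcal N_\sA\Big/\binom{J_\sA+m}{m}\ \ge\ \frac12\Big(\frac{t(F_\sA-2gm)}{J_\sA+m}\Big)^m\ \ge\ \frac12\Big(1+\frac\delta2\Big)^m .
\label{gain}
\end{equation}

We finish with a double count, conditionally on $\mathcal F$; only finitely many switches are involved. Put $b=\lceil c_0\ell/L\rceil$, and take a configuration in $\cE_\ell$ with at least $b$ loose blocks. In each of its first $b$ loose blocks, slow one of the sets just counted. This multiplies the probability of the configuration by $t^{mb}$. Give the pair formed by the old and the new configuration the weight
\[
\PP(\text{new configuration}\mid\mathcal F)\Big/\prod_{\sA}\binom{J_\sA+m}{m},
\]
where the product runs over the $b$ modified blocks. By~(\ref{many}) and~(\ref{gain}), the expected total weight is at least
\[
c_0\,\PP(\cE_\ell)\,\big[(1+\delta/2)^m/2\big]^b .
\]

In the new configuration $\gamma$ need not be a shortest path. However, each of its pieces is still canonical, because the changes made off that piece only slow switches. So the new configuration and the cut nodes $v_1,\dots,v_p$ determine $\gamma$. There are then at most $2^{\ell/L}$ choices for the modified blocks, and the number of ways to undo the changes in them is at most the product of binomial coefficients in the weight.

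The cut nodes are distinct points of $\eta$, with $p\le\ell/L$ and $\sum_i|v_i-v_{i-1}|\le\ell$, where $v_0=0$. By Mecke's formula, the expected number of such sequences is at most
\[
\sum_{p\le\ell/L}e^{\ell/L}\Big(\rho\int e^{-|v|/L}\,dv\Big)^p\le(CL^d)^{\ell/L}.
\]
Comparing the two bounds on the total weight gives
\begin{equation}
c_0\,\PP(\cE_\ell)\le(CL^d)^{\ell/L}\,\Big[\tfrac12\,L^{\alpha\ln(1+\delta/2)}\Big]^{-c_0\ell/L}.
\label{count}
\end{equation}
The constant $c_0$ depends only on $\delta$, so we may fix $\alpha$ by $c_0\,\alpha\ln(1+\delta/2)=d+1$. For large $j_0$, the right side of~(\ref{count}) is then at most $(C/L)^{\ell/L}\le e^{-\ell/L_{j_1}}$. This proves~(\ref{key}), and hence~(\ref{ratio}).

The two parts can now be combined. Integrating~(\ref{ratio}) over $|x|\le\ell+1$ and using~(\ref{tails}), we get
\[
n_{\ell+1}(k,k')\le n_\ell(k,k')+o(\ell^{d-1}).
\]
For fixed $w$, and up to $o(\ell^{d-1})$, the number $n_\ell(k,k')$ is therefore at least its average over the next $w$ shells and at most its average over the previous $w$ shells. Both averages are given by~(\ref{window}). Letting $\ell\to\infty$ and then $w\to\infty$ proves~(\ref{main}).

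In summary, in a supercritical RGG of any dimension $d\ge2$ the degrees of two nodes at graph distance exactly $\ell$ become independent as $\ell$ grows, and the number of such pairs obeys the asymptotic law~(\ref{main}). We give no rate of convergence, and the argument does not cover average degrees at or below the percolation threshold.

\end{document}
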